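# Modified scattering for the Landau–Pekar equations at every coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the behavior as $t\to\infty$ of a class of solutions to the three-dimensional Landau–Pekar equations. For every value of the coupling constant, a sufficiently concentrated electron in an unpolarized crystal is not self-trapped. The same holds for any given localized data when the coupling is weak. The electron disperses and scatters in $H^1$ after an explicit logarithmic phase correction. The phonon field does not decay, but converges in the energy norm to a free oscillation. The proof combines the Galilean vector field, a gauge transformation, and a decay estimate in the Wiener algebra.

## 1. Introduction

### 1.1. Landau–Pekar system

We study the system
$$
\left\{\begin{aligned}
i\partial_t\psi+\tfrac12\Delta\psi&=(\operatorname{Re}W)\psi,\\
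i\partial_tW&=\omega\,\big(W+|x|^{-1}*|\psi|^2\big),
\end{aligned}\right.\qquad (\psi,W)(0)=(\psi_0,W_0),\tag{LP}
$$
for $\psi,W:\mathbb R^{1+3}\to\mathbb C$. It was proposed by Landau and Pekar [18] for the polaron, an electron moving in a polar crystal. Here $\psi$ is the wave function and $\omega>0$ is the phonon frequency. Up to numerical factors, $W=(-\Delta)^{-1/2}\varphi$, where $\varphi\in L^2$ is the usual phonon field. The norm $\|\psi\|_{L^2}$ and the energy
$$
\mathcal E=\tfrac12\|\nabla\psi\|_{L^2}^2+\int(\operatorname{Re}W)|\psi|^2dx+\tfrac1{8\pi}\|\nabla W\|_{L^2}^2
$$
are conserved. In Fröhlich's units, with coupling constant $\alpha>0$, the system reads
$$
i\partial_tu+\tfrac12\Delta u=\sqrt\alpha\,(\operatorname{Re}w)u,\qquad i\partial_tw=w+\sqrt\alpha\,|x|^{-1}*|u|^2,\qquad \|u\|_{L^2}=1.\tag{1.1}
$$
Then $\sqrt\alpha\,(u,w)$ solves (LP) with $\omega=1$. The scaling
$$
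(\psi,W)\longmapsto\lambda^{-2}(\psi,W)(\lambda^{-2}t,\lambda^{-1}x)\tag{1.2}
$$
replaces $\omega$ by $\lambda^{-2}\omega$. The choice $\lambda=\alpha$ gives the customary strong coupling units.

### 1.2. Previous works

Lieb [21] proved existence and uniqueness of the ground state. The evolution problem was studied by Bechouche, Nieto, Ruiz Arriola and Soler [1], and Frank and Gang [5] proved global well-posedness in the energy space. The system has been derived from the Fröhlich Hamiltonian at strong coupling [7, 5, 20, 19]. For the adiabatic motion of a trapped electron we refer to [6, 20, 3], and for its effective mass to [4]. None of these works identifies the limit of a non-stationary solution as $t\to\infty$ at fixed $\alpha$, and we know of no scattering result for (LP).

If $W$ is replaced by $-|x|^{-1}*|\psi|^2$, one obtains the attractive Hartree equation. Its modified scattering theory is due to Ginibre and Ozawa [9] and Hayashi and Naumkin [11]; see also Kato and Pusateri [14]. Recent extensions cover states of infinite rank [23], the half-space [24], and static external potentials [26]. Small solutions also scatter when the Schrödinger equation is coupled to a wave or Klein–Gordon field [10, 27]. Those proofs use the dispersion of the second field. The phonon field in (LP) has no dispersion.

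### 1.3. Main theorem

Let $D=-i\nabla$ and $J=x+it\nabla$. We write $\widehat f$ for the unitary Fourier transform and $L^{p,r}$ for the Lorentz spaces.

**Theorem 1.1.** *Let $0<\delta\le\frac1{100}$. There is $\varepsilon_0=\varepsilon_0(\delta)>0$ such that the following holds for every $0<\omega\le1$. Suppose that $W_0=q\langle x\rangle^{-1}+W_1$ with $q\in\mathbb C$ and $\nabla W_1\in H^2$, and that*
$$
\varepsilon^2:=\big(\|\psi_0\|_{H^2}+\|x\psi_0\|_{H^2}\big)^2\le\varepsilon_0\,\omega^{2/5},\qquad
|q|+\sum_{r=0}^3\|\nabla^rW_1\|_{L^{3/2,\infty}}\le\varepsilon_0\,\omega^2 .\tag{1.3}
$$

*(i) The solution of (LP) satisfies, for all $T\ge1$,*
$$
\|\psi(T)\|_{H^2}+T^{-1/2}\|J\psi(T)\|_{H^2}+T^{1/2}\|\psi\|_{L^2([T,2T];W^{2,6})}\le C_\delta\,\varepsilon\,T^{\delta}.
$$

*(ii) There are $\psi_+\in H^1$ and $W_+\in\dot H^1$ such that $\Phi:=|\cdot|^{-1}*|\widehat{\psi_+}|^2$ is bounded and, as $t\to\infty$,*
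$$
\big\|\psi(t)-e^{it\Delta/2}e^{i\Phi(D)\log t}\psi_+\big\|_{H^1}+\big\|\nabla\big(W(t)-e^{-i\omega t}W_+\big)\big\|_{L^2}=O(t^{-1/30}).
$$

*(iii) We have $\|\psi_+\|_{L^2}=\|\psi_0\|_{L^2}$, $\ \mathcal E=\frac12\|\nabla\psi_+\|_{L^2}^2+\frac1{8\pi}\|\nabla W_+\|_{L^2}^2$, and*
$$
W_+-\big(q+\|\psi_0\|_{L^2}^2\big)\langle x\rangle^{-1}\in L^{3/2,\infty}.\tag{1.4}
$$
*If $\psi_0\ne0$, then $e^{-it\Delta/2}\psi(t)$ has no limit in $L^2$.*

The exponent $2/5$ in (1.3) is smaller than $1/2$. This is what allows a normalized electron at any coupling.

**Corollary 1.2.** *Let $\|g\|_{L^2}=1$ and $g,xg\in H^2$. Consider (1.1) in either of the following situations.*

*(a) The coupling $\alpha>0$ is arbitrary, $w(0)=0$, and $u(0)=\lambda^{3/2}g(\lambda x)$ with $\lambda\ge\max(1,C_g\alpha^5)$.*

*(b) $u(0)=g$, the field $w(0)$ has the form of $W_0$ with finite norms in (1.3), and $\alpha\le\alpha_0(g,w(0))$.*

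*Then there are $u_+\in H^1$ and $w_+\in\dot H^1$ such that*
$$
u(t)-e^{it\Delta/2}\exp\!\big(i\alpha\,(|\cdot|^{-1}*|\widehat{u_+}|^2)(D)\log t\big)u_+\to0\ \text{ in }H^1,\qquad w(t)-e^{-it}w_+\to0\ \text{ in }\dot H^1 .
$$

**Remark 1.3.**

(1) The decay in (i) is the free rate, averaged in time, up to the factor $T^\delta$.

(2) The fields allowed in (b) include $0$ and $(-\Delta)^{-1/2}\varphi_0$ with $\varphi_0$ a Schwartz function. They also include the Coulomb potential of any Schwartz density.

(3) By (1.4), an electron that enters an unpolarized crystal leaves behind an oscillating Coulomb field, which persists forever.

(4) Smallness in the energy space cannot replace (1.3). Rescaled ground states are arbitrarily small in $H^2\times\dot H^1$ and do not disperse.

(5) We have not optimized the exponents $2/5$, $5$ and $1/30$. We make no claim about general large data.

### 1.4. Main idea

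The potential $V=\operatorname{Re}W$ is asymptotically periodic in time. It can move the electron between momenta with $|\xi|^2-|\eta|^2=\pm2\omega$ at arbitrarily late times. Our estimates therefore allow $\|J\psi\|_{L^2}$ to grow like $t^{1/2+\delta}$, which is too fast for the method of [11, 14]. We decompose
$$
V=\partial_t\chi-L+R .
$$
The term $L$ is the low frequency part of the Coulomb potential of the electron, and it produces the logarithmic phase. The term $R$ does not decay in time, but is small in the critical space $L^{3/2,\infty}$. The term $\partial_t\chi$ contains the oscillating Coulomb tail and the long waves emitted before the time $\omega^{-5/3}$. We remove it by the gauge transformation $\phi=e^{i\chi}\psi$. That oscillation in time weakens a long-range potential is familiar from linear scattering theory [17].

The decay of $\phi$ is proved separately from the weighted estimate. We place $L$ in the Wiener algebra and use an observation of Journé, Soffer and Sogge [13]. The bound on $J\psi$ then has a different use: it shows that the late emission of phonons is summable in time.

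For small $\omega$, the vector potential $A=\nabla\chi$ may be large in $L^{3/2,\infty}$. The identity
$$
iA\cdot\nabla=t^{-1}A\cdot J-t^{-1}x\cdot A\tag{1.5}
$$
splits the magnetic term into a Wiener potential and a term controlled by $J\phi$. The decay estimate then costs a factor $\|A\|_{L^{3/2,\infty}}$, while the weighted estimate gains a factor of the size of $\|\nabla^2A\|_{L^{3/2,\infty}}$. Under (1.3) the product of these factors is small.

### 1.5. Organization of paper

Section 2 collects identities. Section 3 contains the a priori assumptions and the linear estimates. In Section 4 we estimate the densities and construct the decomposition of $V$. Section 5 deduces the main results from five propositions. The energy, weighted and decay estimates are proved in Sections 6, 7 and 8. Sections 9 and 10 treat the asymptotics of the electron and of the phonon field.

### 1.6. Notations

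1. Through Section 8, implicit constants depend only on $\delta$.

2. Fix a radial $\varrho\in C_c^\infty(\{|\xi|\le2\})$ with $0\le\varrho\le1$ and $\varrho=1$ for $|\xi|\le1$. Put $P_{\le N}=\varrho(D/N)$ and $P_N=P_{\le N}-P_{\le N/2}$. Sums over $N$ are dyadic.

3. We abbreviate $\|f\|_p=\|f\|_{L^p}$, $\|f\|_{p,r}=\|f\|_{L^{p,r}}$ and $\|f\|_*=\|f\|_{3/2,\infty}$. The Wiener norm is $\|f\|_{\mathcal A}=(2\pi)^{-3/2}\|\widehat f\|_1$. We also set
$$
\|f\|_X=\sum_{|\beta|\le2}\|\partial^\beta f\|_{6,2},\qquad \|f\|_{X'}=\sum_{|\beta|\le2}\|\partial^\beta f\|_{6/5,2}.
$$

4. On a time interval, $S=L^\infty L^2\cap L^2L^{6,2}$ and $S'=L^1L^2+L^2L^{6/5,2}$. With two derivatives, $S_2=L^\infty H^2\cap L^2X$ and $S_2'=L^1H^2+L^2X'$.

5. Let $\mathcal Nf=|x|^{-1}*f$ and $\Lambda=x\cdot\nabla$. We freely use the Hölder, Young, Bernstein and Calderón–Zygmund inequalities in Lorentz spaces. In particular,
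$$
\|fu\|_{6/5,2}\lesssim\|f\|_*\|u\|_{6,2},\qquad \|fu\|_2\lesssim\|f\|_{3,\infty}\|u\|_{6,2},\qquad\|f\|_{3,\infty}\lesssim\|\nabla f\|_*,
$$
$$
\|\nabla\mathcal Nf\|_*\lesssim\|f\|_1,\quad\|\nabla^2\mathcal Nf\|_*\lesssim\|f\|_{3/2},\quad\|\nabla\mathcal Nf\|_\infty\lesssim\|f\|_{3,1},\quad\|\mathcal Nf\|_\infty\lesssim\|f\|_{3/2,1}.
$$
The Sobolev inequality in the first line is applied to functions vanishing at infinity.

## 2. Preliminaries

### 2.1. Set up for the Landau–Pekar system

Put $\rho=|\psi|^2$, $j=\operatorname{Im}(\bar\psi\nabla\psi)$, $U=\mathcal N\rho$ and $V=\operatorname{Re}W$. Solving the second equation of (LP), and then integrating by parts, gives
$$
V(t)=\operatorname{Re}(e^{-i\omega t}W_0)-\omega\int_0^t\sin(\omega(t-s))U(s)\,ds,\tag{2.1}
$$
$$
W(t)=-U(t)+e^{-i\omega t}\Big(W_0+U(0)+\int_0^te^{i\omega s}\partial_sU(s)\,ds\Big).\tag{2.2}
$$

We have $\|V\psi\|_{H^2}\lesssim\|\nabla V\|_{H^2}\|\psi\|_{H^2}$ and $\|\nabla U\|_{H^2}\lesssim\|\psi\|_{H^2}^2$. A contraction argument therefore gives a local solution with $\psi,\nabla W\in CH^2$ and $W\in CL^6$. It continues as long as $\|\psi\|_{H^2}$ stays bounded. The equation
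$$
(i\partial_t+\tfrac12\Delta-V)J\psi=it(\nabla V)\psi
$$
and the usual regularization of the weight give $J\psi\in CH^2$. By the Strichartz estimates, $\psi,J\psi\in L^2X$ on compact time intervals.

### 2.2. Moment identities

With summation over repeated indices, the first equation of (LP) gives
$$
\begin{gathered}
\partial_t\rho=-\nabla\cdot j,\qquad\partial_tj_a=-\partial_b\Pi_{ab}-\rho\,\partial_aV,\\
\partial_t\Pi_{ab}=-\nabla\cdot Q_{ab}+\tfrac14\partial_a\partial_b\nabla\cdot j-j_a\partial_bV-j_b\partial_aV
\end{gathered}\tag{2.3}
$$
in the sense of distributions. Here
$$
\Pi_{ab}=\operatorname{Re}(\partial_a\bar\psi\,\partial_b\psi)-\tfrac14\partial_a\partial_b\rho,\qquad Q_{ab}=\tfrac12\operatorname{Im}(\partial_a\bar\psi\,\nabla\partial_b\psi+\partial_b\bar\psi\,\nabla\partial_a\psi).
$$

### 2.3. The vector field

The operator
$$
J=e^{it\Delta/2}xe^{-it\Delta/2}=e^{i|x|^2/2t}(it\nabla)e^{-i|x|^2/2t}
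$$
commutes with $i\partial_t+\frac12\Delta$. Sobolev's inequality gives
$$
t\|u\|_{6,2}\lesssim\|Ju\|_2,\qquad t\|u\|_X\lesssim\|Ju\|_{H^2}+\|u\|_{H^2}.\tag{2.4}
$$
We also use the null identity (cf. [25])
$$
it\nabla(\bar u_1u_2)=\bar u_1Ju_2-\overline{Ju_1}\,u_2\tag{2.5}
$$
and the conjugation formula
$$
e^{-it\Delta/2}e^{i\xi\cdot x}e^{it\Delta/2}=e^{-it|\xi|^2/2}e^{it\xi\cdot D}e^{i\xi\cdot x}.\tag{2.6}
$$

## 3. Linear estimates

### 3.1. A priori assumption

Set
$$
T_0=\omega^{-5/3},\qquad\kappa=T_0^{-1/2}=\omega^{5/6},\qquad\ell=1+\log T_0,\qquad m(t)=\max(1,t/T_0).
$$
Let $T_n=2^nT_0$ and $m_n=\max(1,2^n)$. Choose $n_0\le0$ with $1\le T_{n_0}<2$. We partition $[0,\infty)$ into $I_{n_0-1}=[0,T_{n_0}]$ and $I_n=[T_n,T_{n+1}]$ for $n\ge n_0$. On $I_n$ we have $\langle t\rangle\sim T_n$ and $m(t)\sim m_n$. Moreover,
$$
\sum_{n_0-1\le n'\le n}m_{n'}^\sigma\lesssim\ell\,m_n^\sigma\qquad(\sigma\ge\delta).\tag{3.1}
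$$

Let $C_1\ge2$ be a constant fixed in Section 5. Put $\varepsilon_1=C_1\varepsilon$ and $\nu=C_1^2\varepsilon_0$. We take $\nu$ small in terms of $\delta$. Since $\ell^2\lesssim\omega^{-1/15}$, (1.3) gives
$$
\varepsilon_1^2\ell^2\lesssim\nu\,\omega^{1/3}.\tag{3.2}
$$
We assume that on an interval $[0,T^*]$ the solution satisfies
$$
\|\psi(t)\|_{H^2}\le\varepsilon_1m(t)^\delta,\qquad\|J\psi(t)\|_{H^2}\le\varepsilon_1m(t)^{1/2+\delta},\tag{3.3}
$$
$$
\|\psi\|_{L^2(I_n)X}\le\varepsilon_1T_n^{-1/2}m_n^\delta\qquad(n\ge0).\tag{3.4}
$$
All time intervals are intersected with $[0,T^*]$.

### 3.2. Time decay estimates

Real interpolation between the free $L^2$ and $L^1$–$L^\infty$ bounds gives
$$
\|e^{it\Delta/2}f\|_X\lesssim|t|^{-1}\|f\|_{X'}.\tag{3.5}
$$
The next lemma is a form of the argument in [13].

**Lemma 3.1.** *Let $\Xi\in L^1_{\rm loc}\mathcal A$ have spatial Fourier support in $\{|\xi|\le2\}$. Let $\mathcal U(t,s)$ be the propagator of $i\partial_tu+\frac12\Delta u=\Xi u$. Then for $t\ge s$,*
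$$
\|\mathcal U(t,s)f\|_X\le\exp\Big(C\int_s^t\|\Xi(t')\|_{\mathcal A}\,dt'\Big)\|e^{i(t-s)\Delta/2}f\|_X .
$$

*Proof.* Put $\Xi^\flat(t')=e^{i(t-t')\Delta/2}\Xi(t')e^{-i(t-t')\Delta/2}$. By (2.6), this operator is a superposition of translations composed with multiplications by $e^{i\xi\cdot x}$, $|\xi|\le2$. Its norm on $X$ is therefore at most $C\|\Xi(t')\|_{\mathcal A}$. The claim follows from the Dyson series
$$
\mathcal U(t,s)f=\sum_{r\ge0}(-i)^r\int_{s<t_1<\dots<t_r<t}\Xi^\flat(t_r)\cdots\Xi^\flat(t_1)\,e^{i(t-s)\Delta/2}f\,dt_1\cdots dt_r.\qquad\square
$$

### 3.3. Strichartz estimates

Let $\Gamma F(t)=\int_{s<t}e^{i(t-s)\Delta/2}F(s)\,ds$. The endpoint estimates of Keel and Tao [15, Theorem 10.1] state that
$$
\|e^{it\Delta/2}f\|_S\lesssim\|f\|_2,\qquad\|\Gamma F\|_S\lesssim\|F\|_{S'}.\tag{3.6}
$$
We need them in the presence of a small magnetic potential. Such estimates are known in several forms [8, 22, 2]. We prove the Lorentz space version used here. It combines local smoothing [16] with a half-space argument in the manner of Ionescu and Kenig [12]. Define
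$$
\|u\|_Y^2=\sum_NN\|\langle x\rangle^{-3/5}P_Nu\|_{L^2_{t,x}}^2,\qquad\|F\|_{Y'}^2=\sum_NN^{-1}\|\langle x\rangle^{3/5}P_NF\|_{L^2_{t,x}}^2 .
$$

**Lemma 3.2.** *We have $\|e^{it\Delta/2}f\|_{S\cap Y}\lesssim\|f\|_2$ and $\|\Gamma F\|_{S\cap Y}\lesssim\|F\|_{S'+Y'}$.*

*Proof.* Write $x=(x_1,x')$. Let $p$ be smooth and supported in $\{|\xi|\le4,\ \xi_1\ge\frac18\}$. Put $Y_1=L^\infty_{x_1}L^2_{t,x'}$ and $Y_1'=L^1_{x_1}L^2_{t,x'}$. Plancherel's theorem in $(t,x')$ and the change of variable $\xi_1\mapsto|\xi|^2/2$ give
$$
\|e^{it\Delta/2}f\|_{Y_1}\lesssim\|f\|_2\qquad\text{if }\operatorname{supp}\widehat f\subset\operatorname{supp}p.\tag{3.7}
$$
We claim that
$$
\|p(D)\Gamma F\|_{S\cap Y_1}\lesssim\|F\|_{Y_1'}.\tag{3.8}
$$
By Minkowski's inequality, we may take $F=\delta_{y_1}(x_1)F_0(t,x')$ with $F_0\in L^2$. Let $K(t,x)$ be the kernel of $p(D)e^{it\Delta/2}$. Then
$$
p(D)\Gamma F=(\mathbf 1_{x_1>0}K)*F+K_1*F,\qquad K_1=(\mathbf 1_{t>0}-\mathbf 1_{x_1>0})K .
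$$

The first term equals $\mathbf 1_{x_1>y_1}e^{it\Delta/2}f$, where $f=\int e^{-is\Delta/2}p(D)F(s)\,ds$. The dual of (3.7) gives $\|f\|_2\lesssim\|F_0\|_2$. Hence (3.6) and (3.7) bound this term.

On the support of $K_1$ we have $tx_1\le0$. There $|x-t\xi|\gtrsim|t|+|x|$ for all $\xi\in\operatorname{supp}p$. Non-stationary phase gives $|K_1|\lesssim\langle|t|+|x|\rangle^{-10}$. Young's inequality then bounds $K_1*F$ in $L^\infty L^2\cap L^2L^2\cap L^2L^\infty\cap Y_1$. This proves (3.8).

The same argument applies to the advanced integral. By duality, $\|p(D)\Gamma F\|_{Y_1}\lesssim\|F\|_{S'}$.

We now cover $\{\frac12\le|\xi|\le2\}$ by six symbols of this type and rescale. We use $\|\langle x\rangle^{-3/5}u\|_{L^2_{t,x}}\lesssim\|u\|_{Y_1}$ and its dual. This gives the lemma for each dyadic piece.

The Littlewood–Paley inequality in $L^{6,2}$ and the triangle inequality in $L^{3,1}$ give $\|u\|_S^2\lesssim\sum_N\|P_Nu\|_S^2$. By duality, $\sum_N\|P_NF\|_{S'}^2\lesssim\|F\|_{S'}^2$. We can therefore sum the pieces. $\square$

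**Lemma 3.3.** *There is an absolute constant $\mu>0$ with the following property. Let $A=\nabla\chi$ on $[0,T]\times\mathbb R^3$, where $\chi$ is real and $\partial_t\chi$, $\Delta\chi$ are bounded. Suppose that*
$$
|A|\le\mu\langle x\rangle^{-6/5},\qquad\kappa\|A(t)\|_*+\kappa^{-1}\|\nabla^2A(t)\|_*\le\mu .
$$
*If $u\in CL^2$ solves $(i\partial_t+\frac12\Delta-iA\cdot\nabla)u=F$, then $\|u\|_S\lesssim\|u(0)\|_2+\|F\|_{S'}$.*

*Proof.* Split
$$
A\cdot\nabla u=\sum_NP_{\le N/8}A\cdot\nabla P_Nu+\sum_NP_NA\cdot\nabla P_{\le4N}u .
$$
The terms of the first sum have frequency comparable to $N$. The maximal function of $\langle x\rangle^{-6/5}$ is comparable to $\langle x\rangle^{-6/5}$, so $|P_{\le N/8}A|\lesssim\mu\langle x\rangle^{-6/5}$. The weights $\langle x\rangle^{\pm6/5}$ belong to the Muckenhoupt class $A_2$. Hence the first sum is $O(\mu\|u\|_Y)$ in $Y'$.

The second sum is $O(\mu\|u\|_S)$ in $L^2L^{6/5,2}$, because
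$$
\sum_NN\|P_NA\|_*\lesssim\mu\sum_N\min(N/\kappa,\kappa/N)\lesssim\mu .
$$
Lemma 3.2 and a contraction argument produce a solution with the stated bound. It is the only solution in $L^\infty L^2$, since multiplication by $e^{-i\chi}$ turns the equation into one with a bounded potential. $\square$

## 4. Nonlinear estimates

Throughout this section we assume (3.3) and (3.4).

### 4.1. Nonlinear estimates for the electron part

**Lemma 4.1.** *Let $g=\overline{\partial^\beta\psi}\,\partial^{\beta'}\psi$. If $|\beta|,|\beta'|\le1$ and $t\le T_0$, then*
$$
\|g\|_1+\|\Lambda g\|_1\lesssim\varepsilon_1^2,\qquad\|g\|_{3/2,1}+\|\Lambda g\|_{3/2}+\langle t\rangle\|\nabla g\|_{3/2}\lesssim\varepsilon_1^2\langle t\rangle^{-1},\tag{4.1}
$$
$$
|\nabla\mathcal Ng(t,x)|\lesssim\varepsilon_1^2(\langle t\rangle+|x|)^{-2}.\tag{4.2}
$$
*If $|\beta|,|\beta'|\le2$ and $n\ge0$, then*
$$
T_n\|g\|_{L^1(I_n)L^{3,1}}+\|g\|_{L^1(I_n)L^{3/2}}\lesssim\varepsilon_1^2m_n^{2\delta},\qquad\|\nabla g\|_{L^1(I_n)L^{3/2}}\lesssim\varepsilon_1^2T_0^{-1}m_n^{-1/2+2\delta}.\tag{4.3}
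$$

*Proof.* Let $t\le T_0$ and $u=\partial^\beta\psi$ with $|\beta|\le1$. From $xu=Ju-it\nabla u$, (2.4) and (3.3) we get
$$
\|(\langle t\rangle+|x|)u\|_{6,2}+\langle t\rangle^{-1}\|xu\|_2\lesssim\varepsilon_1 .
$$
Put $u^\sharp=|Ju|+|\nabla u|$, so that $\|u^\sharp\|_2\lesssim\varepsilon_1$. By (2.5) and the Leibniz rule,
$$
\langle t\rangle|\nabla(\bar u_1u_2)|\lesssim|u_1|u_2^\sharp+|u_2|u_1^\sharp .
$$
Hölder's inequality now gives (4.1), and also $\|(\langle t\rangle+|x|)^2g\|_{3,1}\lesssim\varepsilon_1^2$.

For (4.2), we split the integral $\int|x-y|^{-2}|g(y)|\,dy$. The last bound controls the region $|y|\ge|x|/2$. The remaining region contributes at most $C\min(|x|^{-2}\|g\|_1,\|g\|_{3,1})$.

The first bound in (4.3) follows from (3.3), (3.4) and Hölder's inequality. For the second, (2.5) gives
$$
\|\nabla g\|_{L^1(I_n)L^{3/2}}\lesssim T_n^{-1}\cdot T_n^{1/2}\cdot\varepsilon_1T_n^{-1/2}m_n^\delta\cdot\varepsilon_1m_n^{1/2+\delta},
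$$
and $T_n=T_0m_n$. $\square$

To estimate $U$ without any loss in time, we introduce
$$
h(t,\zeta)=\int e^{-i\zeta\cdot x/t}\rho(t,x)\,dx,\qquad\|h\|_Z=\int|h(\zeta)|\frac{d\zeta}{|\zeta|^2}.
$$
Then
$$
U(t,x)=\frac1{2\pi^2t}\int e^{i\zeta\cdot x/t}h(t,\zeta)\frac{d\zeta}{|\zeta|^2},\qquad\|U(t)\|_{\mathcal A}=\frac{\|h(t)\|_Z}{2\pi^2t}.\tag{4.4}
$$
Put $\gamma=\frac1{10}-2\delta$.

**Lemma 4.2.** *For each $n\ge0$ with $T_n\le T^*$ there is a time $s_n\in[T_n/2,T_n]$ such that*
$$
\|h(s_n)\|_2\lesssim\varepsilon_1^2T_n^{2\delta},\qquad\|h(s_{n+1})-h(s_n)\|_Z+\int_{I_n}\|h(t)-h(s_n)\|_Z\frac{dt}t\lesssim\varepsilon_1^2T_n^{-\gamma},\tag{4.5}
$$
*where the term with $s_{n+1}$ is omitted if $T_{n+1}>T^*$. Moreover, $\|U\|_{L^1(I_n)\mathcal A}\lesssim\varepsilon_1^2$ for $n\ge0$. For all $n\ge n_0-1$,*
$$
\|U\|_{L^1(I_n)L^\infty}\lesssim\varepsilon_1^2,\qquad\|t\nabla U\|_{L^1(I_n)L^\infty}\lesssim\varepsilon_1^2m_n^{2\delta}.\tag{4.6}
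$$

*Proof.* By Plancherel's theorem and interpolation,
$$
\|h(t)\|_2\lesssim t^{3/2}\|\psi\|_2^{1/2}\|\psi\|_6^{3/2}.
$$
Thus (2.4) gives $\|h(T_0)\|_2\lesssim\varepsilon_1^2$, and (3.4) gives
$$
\int_{I_n}\|h(t)\|_2\frac{dt}t\lesssim\varepsilon_1^2T_n^{2\delta}.\tag{4.7}
$$
Take $s_0=T_0$. For $n\ge1$, use (4.7) to choose $s_n\in I_{n-1}$ satisfying the first bound in (4.5).

The continuity equation and the identity $x\rho-tj=\operatorname{Re}(\bar\psi J\psi)$ give
$$
\partial_th(t,\zeta)=it^{-2}\zeta\cdot\int e^{-i\zeta\cdot x/t}\operatorname{Re}(\bar\psi J\psi)\,dx .
$$
Hence $|\partial_th|\lesssim\varepsilon_1^2|\zeta|t^{-3/2+\delta}$ for $t\ge T_0$. We use this bound for $|\zeta|\le T_n^{1/5}$, and Cauchy–Schwarz for $|\zeta|>T_n^{1/5}$. For $t\in I_n$ this yields
$$
\|h(t)-h(s_n)\|_Z\lesssim T_n^{-1/10}\big(\varepsilon_1^2T_n^\delta+\|h(t)\|_2+\|h(s_n)\|_2\big).
$$
Together with (4.7), this proves (4.5).

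Since $\|h(T_0)\|_Z\lesssim\|h(T_0)\|_\infty+\|h(T_0)\|_2\lesssim\varepsilon_1^2$, summing (4.5) gives $\sup_n\|h(s_n)\|_Z\lesssim\varepsilon_1^2$. The Wiener bound now follows from (4.4) and (4.5). It implies the first part of (4.6) for $n\ge0$. The remaining cases of (4.6) follow from Lemma 4.1 and the bounds for $\mathcal N$ in Section 1.6. $\square$

### 4.2. Nonlinear estimates for the phonon part

Define
$$
L(t)=P_{\le\sqrt\omega}\,U(t)\quad(t\le T_0),\qquad L(t)=P_{\le\omega}\,U(t)\quad(t>T_0).
$$
The bounds for $U$ in Lemma 4.2 also hold for $L$. By Bernstein's inequality they hold for its spatial derivatives as well.

**Proposition 4.3.** *There are real functions $\chi$ and $R$ with*
$$
V=\partial_t\chi-L+R .
$$
*The function $\chi$ is Lipschitz in time, vanishes at spatial infinity, and has spatial Fourier support in $\{|\xi|\le2\}$. With $A=\nabla\chi$ and $B=x\cdot A$, we have, uniformly in $t$,*
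$$
|A|\lesssim\nu\langle x\rangle^{-6/5},\qquad\kappa\|A\|_*+\|\nabla A\|_*+\kappa^{-1}\sum_{r=2}^4\|\nabla^rA\|_*\lesssim\nu,\tag{4.8}
$$
$$
\|B\|_{\mathcal A}+\ell\,\|\nabla B\|_{3,\infty}\lesssim\nu,\tag{4.9}
$$
$$
\|R\|_*+\kappa^{-1}\sum_{r=1}^3\|\nabla^rR\|_*\lesssim\nu .\tag{4.10}
$$

*Proof.* **Step 1: the decomposition.** Let $v=P_{\le1}|x|^{-1}$. By Newton's theorem, $v-\langle x\rangle^{-1}$ and its derivatives are $O(\langle x\rangle^{-3})$. Define
$$
\chi_0=\omega^{-1}\operatorname{Re}(iqe^{-i\omega t})\,v,\qquad R_0=\operatorname{Re}\big(e^{-i\omega t}(W_0-qv)\big),
$$
$$
\chi_1=\int_0^{\min(t,T_0)}\cos(\omega(t-s))L(s)\,ds,\qquad R_1=-\omega\int_0^t\sin(\omega(t-s))(U-L)(s)\,ds .
$$
By (2.1),
$$
V=\partial_t(\chi_0+\chi_1)+R_0+R_1-\mathbf 1_{t\le T_0}L-\mathbf 1_{t>T_0}\,\omega\int_{T_0}^t\sin(\omega(t-s))G(s)\,ds,
$$
where $G=P_{\le\omega}U$. By (2.3), $\partial_t^2G=\Theta+E$ with
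$$
\Theta=P_{\le\omega}\mathcal N\partial_a\partial_b\Pi_{ab},\qquad E=P_{\le\omega}\mathcal N\,\nabla\cdot(\rho\nabla V).
$$
Let $\tau=t-T_0>0$. We integrate by parts twice, and a third time in the term containing $\Theta$. This gives
$$
-\omega\int_{T_0}^t\sin(\omega(t-s))G(s)\,ds=-G(t)+\partial_t\chi_2+R_2,
$$
where
$$
\chi_2=\frac{\sin\omega\tau}\omega\,G(T_0)+\frac{1-\cos\omega\tau}{\omega^2}\,\partial_tG(T_0),
$$
$$
R_2=\frac{1-\cos\omega\tau}{\omega^2}\,\Theta(T_0)+\int_{T_0}^t\Big(\frac{1-\cos(\omega(t-s))}{\omega^2}\,\partial_s\Theta(s)+\frac{\sin(\omega(t-s))}\omega\,E(s)\Big)ds .
$$
Set $\chi_2=R_2=0$ for $t\le T_0$. We take $\chi=\chi_0+\chi_1+\chi_2$ and $R=R_0+R_1+R_2$.

The functions $\chi_0$ and $R_0$ have size $O(\varepsilon_0\omega)$ and $O(\varepsilon_0\omega^2)$ in all the norms above. Since $\omega\le\kappa$ and $\omega\ell\lesssim1$, they satisfy (4.8)–(4.10).

**Step 2: the gauge function.** Let $k=N^3k_0(N\cdot)$, where $k_0$ is a fixed Schwartz function. Let $g$ be as in (4.1), and put $G_g(s)=k*\mathcal Ng(s)$ for $s\le T_0$. We have
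$$
\Lambda G_g=k*\mathcal N(\Lambda+2)g+\big((\Lambda+3)k\big)*\mathcal Ng .
$$
The maximal function of $(\langle s\rangle+|x|)^{-2}$ is comparable to this function, uniformly in $s$. Hence (4.1) and (4.2) give, for $0\le r\le3$,
$$
\begin{gathered}
|\nabla G_g|\lesssim\varepsilon_1^2(\langle s\rangle+|x|)^{-2},\qquad\|\nabla G_g\|_*+\|\nabla\Lambda G_g\|_*\lesssim\varepsilon_1^2,\\
N^{-r}\|\nabla^{2+r}G_g\|_*+\|\nabla^2\Lambda G_g\|_*\lesssim\varepsilon_1^2\langle s\rangle^{-1}.
\end{gathered}
$$

The function $\chi_1$ is an integral of such functions over $s\le T_0$, with $N=\sqrt\omega$. Since
$$
\omega^{-1}\partial_tG=-(\omega^{-1}\nabla P_{\le\omega})\cdot\mathcal Nj,
$$
the function $\chi_2$ is $\omega^{-1}$ times a bounded combination of them, with $N=\omega$ and $s=T_0$. Using $\omega^{-1}\le T_0$, we obtain for $\tilde\chi=\chi_1+\chi_2$
$$
\begin{gathered}
|\nabla\tilde\chi|\lesssim\varepsilon_1^2T_0^{1/5}\langle x\rangle^{-6/5},\qquad\|\nabla^{2+r}\tilde\chi\|_*\lesssim\omega^{r/2}\varepsilon_1^2\ell,\\
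\|\nabla\Lambda\tilde\chi\|_*\lesssim\varepsilon_1^2T_0,\qquad\|\nabla^2\Lambda\tilde\chi\|_*\lesssim\varepsilon_1^2\ell .
\end{gathered}\tag{4.11}
$$
We also have $\|\nabla\chi_2\|_*\lesssim\varepsilon_1^2/\omega$. For $\chi_1$, we integrate by parts once in $s$ and use $\|\nabla\partial_sU\|_*\lesssim\|j\|_{3/2}$. This gives $\|\nabla\chi_1\|_*\lesssim\varepsilon_1^2\ell/\omega$.

Since $T_0^{1/5}=\omega^{-1/3}$ and $\kappa=\omega^{1/2}\omega^{1/3}$, these bounds and (3.2) prove (4.8).

Bernstein's inequality gives $\|P_Nf\|_{\mathcal A}\lesssim N^2\|P_Nf\|_*$. Therefore
$$
\|\Lambda\tilde\chi\|_{\mathcal A}\lesssim\varepsilon_1^2\sum_{N\le4}\min(NT_0,\ell)\lesssim\varepsilon_1^2\ell^2 .
$$
Also $\|\nabla\Lambda\tilde\chi\|_{3,\infty}\lesssim\varepsilon_1^2\ell$ by (4.11). This proves (4.9).

**Step 3: the term $R_1$.** By Mikhlin's theorem,
$$
\|\nabla^r(1-P_{\le N})U\|_{3/2}\lesssim
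\begin{cases}N^{r-2}\|\rho\|_{3/2},&0\le r\le2,\\ N^{r-3}\|\nabla\rho\|_{3/2},&0\le r\le3.\end{cases}
$$
By (4.1), the times $s\le T_0$ contribute to $\|\nabla^rR_1\|_*$ at most $C\omega^{r/2}\varepsilon_1^2\ell$ if $r\le2$, and at most $C\omega\varepsilon_1^2$ if $r=3$. By (4.3), the times $s>T_0$ contribute at most
$$
C\omega^{r-2}\varepsilon_1^2T_0^{-1}\sum_{n\ge0}m_n^{-1/2+2\delta}\lesssim\omega^{r-1/3}\varepsilon_1^2 .
$$
In view of (3.2), $R_1$ satisfies (4.10).

**Step 4: the term $R_2$.** From (2.2), Lemma 4.1, (3.1) and (3.2),
$$
\|\nabla V(t)\|_*\lesssim\|\nabla W_0\|_*+\varepsilon^2+\int_0^t\|j(s)\|_{3/2}\,ds\lesssim m(t)^{2\delta}.
$$
Hence (4.3) gives
$$
\int_{T_0}^{T^*}\big\|(\rho+|j|)\nabla V\big\|_1\,dt\lesssim\varepsilon_1^2\sum_{n\ge0}T_n^{-1}m_n^{4\delta}\lesssim\varepsilon_1^2T_0^{-1}.
$$
By (2.3) and Bernstein's inequality,
$$
\|\partial_t\Theta\|_*\lesssim\|\nabla Q\|_{3/2}+\|\nabla j\|_{3/2}+\omega\big\||j||\nabla V|\big\|_1,\qquad\|E\|_*\lesssim\|\rho\nabla V\|_1 .
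$$
Also $\|\Theta(T_0)\|_*\lesssim\varepsilon_1^2T_0^{-1}$ by (4.1). Using (4.3) for $\nabla Q$ and $\nabla j$, we conclude that
$$
\|R_2\|_*\lesssim\omega^{-2}\varepsilon_1^2T_0^{-1}=\varepsilon_1^2\omega^{-1/3}\lesssim\nu .
$$
The Fourier support of $R_2$ lies in $\{|\xi|\le2\omega\}$. Each derivative therefore gains a factor $\omega\le\kappa$. This completes the proof of (4.10). $\square$

### 4.3. The gauge transformation

The function $\phi=e^{i\chi}\psi$ solves
$$
\mathcal P\phi=-L\phi,\qquad\mathcal P=i\partial_t+\tfrac12\Delta-iA\cdot\nabla-c,\qquad c=R+\tfrac i2\nabla\cdot A+\tfrac12|A|^2 .\tag{4.12}
$$
We have $\|f_1f_2\|_*\lesssim\|\nabla f_1\|_*\|\nabla f_2\|_*$. Hence (4.8) and (4.10) imply
$$
\|c\|_*+\kappa^{-1}\sum_{r=1}^3\|\nabla^rc\|_*\lesssim\nu .\tag{4.13}
$$

By (4.8) and Bernstein's inequality, $A$ and its derivatives are $O(\nu)$ in $L^\infty\cap L^{3,\infty}$. Multiplication by $e^{\pm i\chi}$ is thus uniformly bounded on $H^2$ and on $X$. Furthermore,
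$$
J\phi=e^{i\chi}(J\psi-tA\psi),\qquad\|tA\psi\|_{H^2}\lesssim t\|\psi\|_X .
$$
By (2.4), and the same argument with $\psi$ and $\phi$ exchanged,
$$
\|\phi\|_{H^2}\sim\|\psi\|_{H^2},\quad\|\phi\|_X\sim\|\psi\|_X,\quad\|\phi\|_{H^2}+\|J\phi\|_{H^2}\sim\|\psi\|_{H^2}+\|J\psi\|_{H^2}.\tag{4.14}
$$
In particular, $\phi$ satisfies (3.3) and (3.4) up to constant factors, and $\phi,J\phi\in CH^2\cap L^2X$.

Finally, let $u\in CH^2\cap L^2X$ and apply Lemma 3.3 to $\partial^\beta u$ for $|\beta|\le2$. By (4.8) and (4.13), the commutators with $A\cdot\nabla$ and the terms $\partial^\beta(cu)$ are $O(\nu\|u\|_{L^2X})$ in $L^2L^{6/5,2}$. They can be absorbed, so
$$
\|u\|_{S_2([0,t])}\lesssim\|u(0)\|_{H^2}+\|\mathcal Pu\|_{S_2'([0,t])}.\tag{4.15}
$$

## 5. Proof of main theorem

Put $\varepsilon_2=\varepsilon+\nu\varepsilon_1$. The first three propositions assume (3.3) and (3.4) on $[0,T^*]$.

**Proposition 5.1** (Energy estimates). *We have $\|\phi\|_{S_2([0,t])}\lesssim\varepsilon_2m(t)^\delta$.*

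**Proposition 5.2** (Weighted energy estimates). *We have $\|J\phi\|_{S_2([0,t])}\lesssim\varepsilon_2m(t)^{1/2+\delta}$.*

**Proposition 5.3** (Decay estimates). *For $n\ge0$ we have $\|\phi\|_{L^2(I_n)X}\lesssim\varepsilon_2T_n^{-1/2}m_n^\delta$.*

The next two assume (3.3) and (3.4) on $[0,\infty)$.

**Proposition 5.4** (Electron). *There is $\psi_+\in H^1$ such that $\Phi=|\cdot|^{-1}*|\widehat{\psi_+}|^2$ is bounded and*
$$
\|\psi(t)-e^{it\Delta/2}e^{i\Phi(D)\log t}\psi_+\|_{H^1}=O(t^{-1/30}).
$$

**Proposition 5.5** (Phonon field). *There is $W_+\in\dot H^1$ satisfying (1.4) such that*
$$
\|\nabla(W(t)-e^{-i\omega t}W_+)\|_2=O(t^{-1/4+\delta}).
$$

*Proof of Theorem 1.1.* We may assume $\varepsilon>0$. The a priori assumptions hold for small $T^*$, and their left sides depend continuously on time. By (4.14) and Propositions 5.1–5.3, they imply the same bounds with $\varepsilon_1$ replaced by $C(\varepsilon+\nu\varepsilon_1)$. Here $C$ depends only on $\delta$.

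Choose $C_1\ge4C$, and then choose $\varepsilon_0$ so small that $C\nu\le\frac14$. The bounds improve by a factor of two. By continuity they hold on $[0,\infty)$. Together with (2.4) for $1\le t\le T_0$, this proves (i).

Propositions 5.4 and 5.5 give (ii) and (1.4). By (2.4), $\|\psi(t)\|_6\to0$. Therefore
$$
\Big|\int V\rho\,dx\Big|\lesssim\|\nabla W\|_2\|\psi\|_{12/5}^2\to0,
$$
and the conservation laws give the identities in (iii).

Suppose that $e^{-it\Delta/2}\psi(t)$ converges in $L^2$. Comparing the times $t$ and $e^\sigma t$ in (ii) gives $e^{i\sigma\Phi}\widehat{\psi_+}=\widehat{\psi_+}$ for every real $\sigma$. Thus $\Phi\widehat{\psi_+}=0$. If $\psi_+\neq0$, then $\Phi>0$ everywhere, which is a contradiction. Hence $\psi_0=0$. $\square$

*Proof of Corollary 1.2.* Fix $\delta=\frac1{100}$. In case (b), apply Theorem 1.1 to $\sqrt\alpha\,(u,w)$ with $\omega=1$.

In case (a), apply (1.2) to $\sqrt\alpha\,(u,w)$. The resulting solution of (LP) has
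$$
\omega=\lambda^{-2},\qquad\psi_0=(\alpha/\lambda)^{1/2}g,\qquad W_0=0 .
$$
Condition (1.3) becomes $\alpha(\|g\|_{H^2}+\|xg\|_{H^2})^2\le\varepsilon_0\lambda^{1/5}$, which holds for $\lambda\ge C_g\alpha^5$. Scaling back shifts $\log t$ by a constant. The corresponding phase is absorbed into $u_+$. $\square$

## 6. Proof of energy estimates

Let $t\in I_n$. By (4.6), (3.1) and (3.2),
$$
\|L\phi\|_{L^1([0,t])H^2}\lesssim\sum_{n'\le n}\varepsilon_1^2\cdot\varepsilon_1m_{n'}^\delta\lesssim\nu\varepsilon_1m_n^\delta .
$$
Proposition 5.1 now follows from (4.12) and (4.15). $\square$

As a consequence,
$$
\|\phi\|_{L^2(I_n)X}\lesssim\varepsilon_1T_n^{-1/2}m_n^\delta\qquad\text{for all }n\ge n_0-1 .\tag{6.1}
$$
This follows from Proposition 5.1 on the first interval, from (2.4) for $n_0\le n<0$, and from (3.4) for $n\ge0$.

## 7. Proof of weighted energy estimates

Using $it\nabla=J-x$, we compute
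$$
[J_a,iA\cdot\nabla]=-iA_a+i\,\partial_aA\cdot(J-x)=i\,\partial_aA\cdot J-i\,\partial_aB .
$$
Applying $J_a$ to (4.12) therefore gives
$$
\mathcal PJ_a\phi=i\,\partial_aA\cdot J\phi-LJ_a\phi-it(\partial_aL)\phi-i(\partial_aB)\phi+it(\partial_ac)\phi .
$$
We estimate the right side on $[0,t]$, where $t\in I_n$.

By (4.8), the first term is $O(\nu\|J\phi\|_{S_2})$ in $L^2X'$. It is absorbed into the left side of (4.15).

For the two terms containing $L$, we use (4.6), (3.1) and (3.2):
$$
\|LJ\phi\|_{L^1H^2}+\|t(\nabla L)\phi\|_{L^1H^2}\lesssim\varepsilon_1^3\sum_{n'\le n}\big(m_{n'}^{1/2+\delta}+m_{n'}^{3\delta}\big)\lesssim\nu\varepsilon_1m_n^{1/2+\delta}.
$$

The function $B$ has bounded Fourier support. Hence (4.9), (6.1) and (3.1) give
$$
\|(\nabla B)\phi\|_{L^1H^2}\lesssim\frac\nu\ell\sum_{n'\le n}T_{n'}^{1/2}\|\phi\|_{L^2(I_{n'})X}\lesssim\nu\varepsilon_1m_n^\delta .
$$

Finally, (4.13), (6.1) and the relation $\kappa T_n^{1/2}=2^{n/2}$ give
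$$
\|t(\nabla c)\phi\|_{L^2X'}\lesssim\nu\kappa\varepsilon_1\sum_{n'\le n}T_{n'}^{1/2}m_{n'}^\delta\lesssim\nu\varepsilon_1m_n^{1/2+\delta}.
$$
Since $\|J\phi(0)\|_{H^2}\lesssim\varepsilon$, (4.15) proves Proposition 5.2. $\square$

## 8. Proof of decay estimates

For $t\ge T_0$, identity (1.5) turns (4.12) into
$$
i\partial_t\phi+\tfrac12\Delta\phi=\Xi\phi+F,\qquad\Xi=-L-t^{-1}B,\qquad F=t^{-1}A\cdot J\phi+c\phi .
$$
By Lemma 4.2 and (4.9), $\|\Xi\|_{L^1(I_n)\mathcal A}\lesssim\nu$ for $n\ge0$. Let $\mathcal U$ be the propagator associated with $\Xi$. For small $\nu$, Lemma 3.1 gives
$$
\|\mathcal U(t,s)f\|_X\lesssim(t/s)^{\delta/2}\|e^{i(t-s)\Delta/2}f\|_X\qquad(T_0\le s\le t).\tag{8.1}
$$
By (4.8), (4.13), (6.1) and Proposition 5.2,
$$
\|F\|_{L^2(I_n)X'}\lesssim T_n^{-1}\frac\nu\kappa\,\varepsilon_1m_n^{1/2+\delta}+\nu\varepsilon_1T_n^{-1/2}m_n^\delta\lesssim\nu\varepsilon_1T_n^{-1/2}m_n^\delta .\tag{8.2}
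$$
Here the large factor $\kappa^{-1}$ disappears because $m_n^{1/2}=\kappa T_n^{1/2}$.

Let $t\in I_n$ with $n\ge0$, and put $t_*=T_{\max(n-1,0)}$. Duhamel's formula reads
$$
\phi(t)=\mathcal U(t,T_0)\phi(T_0)-i\int_{T_0}^{t_*}\mathcal U(t,s)F(s)\,ds-i\int_{t_*}^t\mathcal U(t,s)F(s)\,ds=:\phi_1+\phi_2+\phi_3 .
$$

*The term $\phi_1$.* Let $f_0=e^{-iT_0\Delta/2}\phi(T_0)$. Since $\langle x\rangle^{-1}\in L^{3,\infty}$, Propositions 5.1 and 5.2 give
$$
\|f_0\|_{X'}\lesssim\|\phi(T_0)\|_{H^2}+\|J\phi(T_0)\|_{H^2}\lesssim\varepsilon_2 .
$$
By (8.1) and (3.5),
$$
\|\phi_1(t)\|_X\lesssim m_n^{\delta/2}\|e^{it\Delta/2}f_0\|_X\lesssim\varepsilon_2T_n^{-1}m_n^{\delta/2}.
$$

*The term $\phi_2$.* In this integral $t-s\ge T_n/2$. By (8.1), (3.5) and (8.2),
$$
\|\phi_2(t)\|_X\lesssim T_n^{-1}\sum_{0\le n'\le n-2}2^{(n-n')\delta/2}\,\nu\varepsilon_12^{n'\delta}\lesssim\nu\varepsilon_1T_n^{-1}m_n^\delta .
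$$

*The term $\phi_3$.* This function solves the same equation as $\phi$, with zero data at $t_*$. On $[t_*,T_{n+1}]$, the potential $\Xi$ is $O(\nu)$ in $L^1W^{2,\infty}$. It can therefore be absorbed in (3.6). By (8.2),
$$
\|\phi_3\|_{L^2(I_n)X}\lesssim\nu\varepsilon_1T_n^{-1/2}m_n^\delta .
$$

These three bounds prove Proposition 5.3. $\square$

## 9. Asymptotic behavior for the electron

We prove Proposition 5.4. From now on, constants may depend on $\omega$ and on the data, and $n$ is large.

### 9.1. The limiting potential

By (4.5), $h(s_n)$ converges in the norm $Z$ to a function $h_+$. Using (4.5) again, and Cauchy–Schwarz for the tail of $h(s_n)$, we obtain
$$
\int_{I_n}\|h(t)-h_+\|_Z\frac{dt}t+\int_{|\zeta|>T_n^{1/5}}|h_+(\zeta)|\frac{d\zeta}{|\zeta|^2}\lesssim T_n^{-\gamma}.
$$
Define
$$
\Phi(y)=\frac1{2\pi^2}\int e^{i\zeta\cdot y}h_+(\zeta)\frac{d\zeta}{|\zeta|^2}.
$$
By (4.4), $\Phi$ is the uniform limit of $s_nU(s_n,s_ny)$. It is therefore real and bounded. Let $\Phi_n$ be the same integral restricted to $|\zeta|\le T_n^{1/5}$. Since $T_n^{1/5}\le\omega T_n$ for large $n$, (4.4) gives
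$$
\|L-t^{-1}\Phi_n(x/t)\|_{L^1(I_n)L^\infty}+\|\Phi-\Phi_n\|_\infty\lesssim T_n^{-\gamma}.\tag{9.1}
$$

### 9.2. The phase correction

Let $f(t)=e^{-it\Delta/2}\phi(t)$. Then $\|xf\|_2=\|J\phi\|_2\lesssim t^{1/2+\delta}$. By (2.6),
$$
\big\|\big(e^{-it\Delta/2}e^{i\zeta\cdot x/t}e^{it\Delta/2}-e^{i\zeta\cdot D}\big)f\big\|_2\le\frac{|\zeta|\,\|xf\|_2+|\zeta|^2\|f\|_2}t\lesssim\langle\zeta\rangle^2t^{-1/2+\delta}.\tag{9.2}
$$
For $t\in I_n$ and $|\zeta|\le T_n^{1/5}$, the right side is $O(T_n^{-\gamma})$. We integrate (9.2) against $h_+|\zeta|^{-2}$ over this ball and use (9.1). Equation (4.12) becomes
$$
i\partial_tf=-t^{-1}\Phi(D)f+F_1+e^{-it\Delta/2}F_2,
$$
where $\|F_1\|_{L^1(I_n)L^2}\lesssim T_n^{-\gamma}$ and $F_2=iA\cdot\nabla\phi+c\phi$. By (4.8), (4.13) and (6.1),
$$
\|F_2\|_{L^2(I_n)L^{6/5,2}}\lesssim T_n^{-1/2+\delta}.
$$

Put $\tilde f(t)=e^{-i\Phi(D)\log t}f(t)$. Then
$$
i\partial_t\tilde f=e^{-i\Phi(D)\log t}\big(F_1+e^{-it\Delta/2}F_2\big).
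$$
By (3.6), the primitive $\int_{T_n}^te^{-is\Delta/2}F_2(s)\,ds$ is $O(T_n^{-1/2+\delta})$ in $L^2$ for $t\in I_n$. The multiplier $e^{-i\Phi(D)\log t}$ has total variation at most $\|\Phi\|_\infty\log2$ on $I_n$. Integration by parts therefore gives
$$
\|\tilde f(t)-\tilde f(T_n)\|_2\lesssim T_n^{-\gamma}\qquad(t\in I_n).
$$
We interpolate this with $\|\tilde f(t)\|_{H^2}\lesssim t^\delta$. Since $(\gamma-\delta)/2>\frac1{30}$, summing over $n$ gives $\psi_+\in H^1$ with
$$
\|\tilde f(t)-\psi_+\|_{H^1}\lesssim t^{-1/30}.
$$

The gauge factor is negligible. Indeed, (2.4) and (4.8) give
$$
\|\psi-\phi\|_2\lesssim\|\chi\|_{3,\infty}\|\phi\|_{6,2}\lesssim t^{-1/2+\delta}.
$$
Interpolation with the $H^2$ bound yields $\|\psi-\phi\|_{H^1}\lesssim t^{-1/4+\delta}$. This proves the asymptotic formula.

It remains to identify $\Phi$. We have $\rho=|\phi|^2$ and $|\widehat f\,|=|\widehat{\tilde f}\,|$. For fixed $\zeta$, (9.2) therefore gives
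$$
h(t,\zeta)=\int e^{-i\zeta\cdot\xi}|\widehat f(t,\xi)|^2d\xi+o(1)\longrightarrow\int e^{-i\zeta\cdot\xi}|\widehat{\psi_+}(\xi)|^2d\xi .
$$
This limit equals $h_+(\zeta)$ almost everywhere. Hence $\Phi=|\cdot|^{-1}*|\widehat{\psi_+}|^2$. $\square$

## 10. Asymptotic behavior for the phonon field

We prove Proposition 5.5. We have $\|\nabla\partial_tU\|_2\lesssim\|j\|_2\le\|\psi\|_4\|\nabla\psi\|_4$. Interpolating between (3.3) and (3.4) gives
$$
\int_{I_n}\|\nabla\partial_tU\|_2\,dt\lesssim T_n^{1/4}\|\psi\|_{L^\infty(I_n)H^1}^{1/2}\|\psi\|_{L^2(I_n)X}^{3/2}\lesssim T_n^{-1/2+2\delta}.
$$
By (2.4),
$$
\|\nabla U(t)\|_2\lesssim\|\psi\|_{12/5}^2\lesssim\|\psi\|_6^{1/2}\lesssim t^{-1/4+\delta}.
$$
Thus
$$
W_+=W_0+U(0)+\int_0^\infty e^{i\omega s}\partial_sU(s)\,ds
$$
is well defined in $\dot H^1$, and (2.2) gives the stated convergence.

To prove (1.4), let $t>T_0$ and $G_1=P_{\le\sqrt\omega}U$. One integration by parts in the formula for $\partial_t\chi_1$ gives
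$$
\begin{aligned}
\partial_t(\chi_1+\chi_2)={}&\cos(\omega t)\,G_1(0)+\cos(\omega\tau)\,(G-G_1)(T_0)\\
&+\frac{\sin\omega\tau}\omega\,\partial_tG(T_0)+\int_0^{T_0}\cos(\omega(t-s))\,\partial_sG_1(s)\,ds .
\end{aligned}
$$
The last three terms are bounded in $L^{3/2,\infty}$, uniformly in $t$. This follows from $\|\partial_tU\|_*\lesssim\|j\|_1$ and $\|(G-G_1)(T_0)\|_{3/2}\lesssim\|\rho(T_0)\|_{3/2}$.

For the first term, put $v_1=P_{\le\sqrt\omega}|x|^{-1}$. Then $v_1-\langle x\rangle^{-1}\in L^{3/2}$, and
$$
\big\|G_1(0)-\|\psi_0\|_2^2\,v_1\big\|_*\lesssim\|\nabla v_1\|_*\int|y|\,|\psi_0(y)|^2dy<\infty .
$$
By Proposition 4.3, the function
$$
V+L-\operatorname{Re}\big(e^{-i\omega t}(q+\|\psi_0\|_2^2)\big)\langle x\rangle^{-1}
$$
is therefore bounded in $L^{3/2,\infty}$ for $t>T_0$. On the other hand, $V+L-\operatorname{Re}(e^{-i\omega t}W_+)\to0$ in $L^6$. Let $t\to\infty$ first along $\omega t\in2\pi\mathbb Z$ and then along $\omega t\in\frac\pi2+2\pi\mathbb Z$. Fatou's lemma gives the real and imaginary parts of (1.4). $\square$
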